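# The SIRS process on sparse random graphs: a sharp criterion for an extinction phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the SIRS process, in which a recovered vertex stays immune for an exponential time. On a supercritical Galton–Watson tree with offspring variable $D$ of finite mean, we prove that the process dies out for all small infection rates if and only if $\mathbb E\exp(D^b)<\infty$ for some $b>0$. The criterion does not depend on the rate at which immunity is lost. It differs from the one for the contact process, which requires an exponential moment. On the configuration model, the same condition separates polynomially fast extinction at small infection rates from exponentially long survival at every infection rate.

## 1 Introduction

A basic question about an epidemic on a network is whether a sufficiently weak infection must die out. For the contact process on Galton–Watson trees and configuration models, the answer is yes exactly when the degree distribution has an exponential moment [3, 8]. The reason is that a star of degree $d$ keeps the infection for a time exponential in $d$.

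Temporary immunity destroys this mechanism, since a star then keeps the infection only for a polynomial time [6, 11]. Nevertheless, power-law networks still have no extinction phase [7]. In this paper we determine which degree distributions have one.

### The SIRS process

Fix $\lambda,\alpha\in(0,\infty)$. Each vertex of a graph is susceptible, infected or immune. An infected vertex infects each susceptible neighbour at rate $\lambda$, and becomes immune at rate $1$. An immune vertex becomes susceptible at rate $\alpha$. The extinction time $\tau$ is the first time at which no vertex is infected.

### The random graphs

Let $D$ be a random variable in $\{0,1,\dots\}$ with finite mean. We write $\mathcal T$ for the Galton–Watson tree with offspring variable $D$ and root $o$.

The configuration model $G_n$ has $n$ vertices, whose numbers of half-edges are independent copies of $D$. One half-edge is added to the last vertex if the total is odd. The half-edges are paired uniformly, loops are deleted, and multiple edges are merged.

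Unless stated otherwise, probabilities include the randomness of the graph.

### Our results

The relevant condition is the existence of a stretched exponential moment:
$$\mathbb E\exp(D^b)<\infty\quad\text{for some }b>0.\tag{SE}$$

**Theorem 1.1.** *Let $\alpha>0$ and $1<\mathbb ED<\infty$. Start the process on $\mathcal T$ with $o$ infected and all other vertices susceptible.*

1. *If (SE) holds, then for every $k\ge1$ there are $\lambda_0>0$ and $A<\infty$ such that $\mathbb P(\tau>t)\le At^{-k}$ for all $\lambda\le\lambda_0$ and $t\ge1$. In particular, the process dies out almost surely for small $\lambda$.*
2. *If (SE) fails, then for every $\lambda>0$ and almost every infinite realization of $\mathcal T$, the root is infected at arbitrarily large times with positive probability.*

The polynomial form of the first bound cannot be improved.

**Proposition 1.2.** *In the same setting, if $D$ is unbounded, then for every $\lambda>0$ there is $a<\infty$ such that $\mathbb P(\tau>t)\ge t^{-a}$ for all large $t$.*

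The same dichotomy holds on finite graphs.

**Theorem 1.3.** *Let $\alpha>0$, $\mathbb ED<\infty$ and $\mathbb E[D(D-2)]\in(0,\infty]$. Start the process on $G_n$ with all vertices infected.*

1. *If (SE) holds, then for every $\varepsilon>0$ there is $\lambda_0>0$ such that $\mathbb P(\tau\le n^\varepsilon)\to1$ for all $\lambda\le\lambda_0$.*
2. *If (SE) fails, then for every $\lambda>0$ there is $c>0$ such that $\mathbb P(\tau\ge e^{cn})\to1$.*

### Overview of proofs

We follow the strategy that Linker, Mitsche, Schapira and Valesin [12] used for the contact process on random hyperbolic graphs. It compares the time for which a small subgraph holds the infection with the cost of the paths leading away from it. In [12], survival is obtained from a half-line of stars. Extinction is obtained by bounding the lifetime of a star and multiplying by a sum over traces of infection paths.

The SIRS process is not monotone. We therefore first place it between two monotone systems of paths, which we call *safe* and *admissible*.

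For survival we use the line of stars twice. A line of $\ell$ stars of fixed size holds the infection for a time $e^{c\ell}$, and occurs with probability at least $e^{-C\ell}$. So a typical vertex of degree $d$ is adjacent to polynomially many lines with polynomial lifetimes. These cover its immune periods, and the whole structure lives for a time $\exp(d^{c'})$. We then arrange such structures in a line.

For extinction we prove a recursive inequality for the $k$-th moment of the lifetime of a subtree. A vertex with $d$ children transmits nothing during a period of length $R=(d+1)^{1/k}$ with probability at least $e^{-CR}$. Such a period reduces the contribution of each child by a factor $R^{k-1}$. The vertex therefore costs $\exp(Cd^{1/k})$ instead of $\exp(Cd)$.

### Discussion of results

With permanent immunity, a finite mean is enough for an extinction phase on $\mathcal T$. Without immunity, an exponential moment is needed. Theorem 1.1 shows that all intermediate values of $\alpha$ share a third criterion.

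For instance, suppose $\mathbb P(D\ge d)=\exp(-d^b)$ for large $d$, with $0<b<1$. Then the contact process survives for every $\lambda$, but any positive mean duration of immunity creates an extinction phase. For lognormal tails, no finite mean duration does.

**Related work.** Ferreira, Sander and Pastor-Satorras [5] predicted a positive SIRS threshold on power-law networks with finite variance. Friedrich, Göbel, Klodt, Krejca and Pappik [6] proved polynomial bounds on stars and exponential survival on suitable expanders. Lam, Nguyen and Yang [11] found the order of the survival time on a star.

The closest results are those of He, Dhara and Mukherjee [7], who show that the threshold vanishes on power-law configuration models, and of Lam and Nguyen [10], who prove supercriticality results for SIRS on random networks. Extinction under an exponential moment follows from [3] by comparison with the contact process. To our knowledge, no extinction result was available on these graphs for heavier tails.

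Several of our tools have earlier sources.

- Chains of stars go back to Pemantle [14]; see also [2].
- Safe paths are the infection paths of a contact process in a dynamic environment of the type studied by Remenik [15].
- From Bhamidi, Nam, Nguyen and Sly [3] we borrow the permanently infected parent, the rule that a vertex recovers only after its descendants, and the use of stationary laws in a tree recursion.
- The depth-first argument in Section 3.3 is in the spirit of [1, 9].

### Plan of the paper

Section 2 contains the two comparisons and a percolation estimate. Section 3 proves the survival statements and Proposition 1.2. Sections 4 and 5 prove extinction on trees and on the configuration model, respectively.

## 2 Preliminaries

### 2.1 Safe paths

Take independent Poisson processes on $\mathbb R$: *arrows* of rate $\lambda$ on each directed edge, and *recovery marks* of rate $1$ and *waning marks* of rate $\alpha$ at each vertex. Those at positive times drive the three transitions of the process.

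A *path* on $[s,t]$ is a right-continuous vertex-valued function with finitely many jumps, each along an arrow. On $\mathcal T$, the expected number of vertices reached by paths from $(o,0)$ by time $t$ is at most $\sum_r(\lambda t\,\mathbb ED)^r/r!<\infty$. Hence the process is well defined.

An event is *increasing* if it is preserved by adding arrows, adding waning marks and deleting recovery marks. By Harris' inequality, increasing events are positively correlated.

A path $\varphi$ on $[s,t]$ is *safe* if, for every $u\in[s,t]$, the vertex $\varphi(u)$ has a mark in $(s-2,u]$ and the last such mark is a waning mark. We write $(x,s)\rightsquigarrow(y,t)$ if a safe path joins these points. This relation is transitive. The event is increasing and depends only on the time interval $(s-2,t]$.

**Lemma 2.1.** *Suppose no vertex is immune at time $0$. If a safe path is at an infected vertex at some time $u\ge0$, then it is at an infected vertex at all later times of its domain.*

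*Proof.* A vertex whose last mark is a waning mark is not immune. So the path meets no recovery mark, and each of its jumps lands on a susceptible or infected vertex. ∎

### 2.2 Admissible paths

For upper bounds we assume $\lambda\le1/2$, put $\beta=2\lambda$, and use a different family of independent Poisson processes. It has arrows of rate $\beta$ on each directed edge and, at each vertex $v$:

- recovery marks of rate $1/2$;
- *mute marks* of rate $\alpha/(\deg v+1)$;
- *unmute marks* of rate $\alpha$.

A path starting at time $s$ is *admissible* if it meets no recovery mark and never leaves a muted vertex. Here $v$ is *muted* at time $u$ if it has a mute or unmute mark in $(s,u]$ and the last of these is a mute mark. Restrictions of admissible paths to subintervals are admissible. Deleting mute marks preserves admissibility.

**Lemma 2.2.** *The SIRS process can be coupled with this family so that every vertex infected at time $t$ is the endpoint of an admissible path on $[0,t]$ from an initially infected vertex.*

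*Proof.* Isolated vertices need no argument. Give a vertex $v$ of degree $d\ge1$ recovery marks of rate $1-\lambda$, waning marks of rate $\alpha$, and arrows of rate $\lambda(1+1/d)$ to each neighbour. Attach to each of these waning marks and arrows an independent coin, showing heads with probability $1/(d+1)$.

Recovery and waning marks act as usual. When an arrow leaves $v$ while $v$ is infected, we read a coin. It is the coin of the latest waning mark at $v$ after time $0$, if there is such a mark and its coin is unread. Otherwise it is the coin of the arrow. On heads, $v$ becomes immune and transmits nothing. On tails, the arrow acts as usual.

The choice of coin never depends on the value of an unread coin. So the law of the process is the same as if each arrow used its own coin. The transmission rate is then $\lambda(1+1/d)\,d/(d+1)=\lambda$, and the recovery rate is $(1-\lambda)+\lambda=1$. This is the SIRS process.

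Between a waning mark showing heads and the next waning mark, $v$ transmits nothing. Indeed, the first arrow that finds $v$ infected in this period makes it immune for the rest of the period.

Declare the waning marks showing heads to be mute marks, and the others to be unmute marks. Tracing an infection back to time $0$ now gives an admissible path. Finally, add arrows and unmute marks, and thin the recovery marks, to obtain the stated rates. These operations preserve admissibility. ∎

### 2.3 A contour estimate

We need a version of the standard contour bound for oriented percolation (see [4]). Let $1\le m\le\ell$ and $N\ge1$, and let each site of $\{1,\dots,\ell\}\times\{0,\dots,N\}$ be good or bad.

The *wet* sites of level $0$ are $(1,0),\dots,(m,0)$. A site $(j',n+1)$ is wet if some $(j,n)$ with $|j-j'|\le1$ is wet and good. All other sites are *dry*.

**Lemma 2.3.** *Suppose that, for every $a$, any $a$ distinct sites are all bad with probability at most $30^{-6a}$. Then $(1,N),\dots,(m,N)$ are all dry with probability at most $2^{-m}+N2^{-\ell}$.*

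*Proof.* Represent sites by unit squares. Orient each edge between a wet and a dry square so that the wet square is on its right. Interior corners have equal in-degree and out-degree. On the event in question, the net flow out of the left side of the rectangle is one. So there is a self-avoiding directed contour from the left side to another side. Its horizontal displacement is at least $m$.

Suppose the contour has length $i$, with $e$ eastward steps and $f$ pairs of consecutive vertical steps. It has at most $2e$ horizontal steps, and each vertical run follows a horizontal step. Hence $i\le4e+f$.

The wet square below an eastward step is bad. So is the lower wet square beside two consecutive vertical steps. A square arises at most once in the first way and at most twice in the second. Thus the contour determines at least $i/6$ bad sites, and it occurs with probability at most $30^{-i}$.

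There are at most $3^i$ contours of length $i$ from a given point. Those ending on the top or bottom have at most $2i$ possible starting points. Those ending on the right have at most $N$, and satisfy $i\ge\ell$. The total probability is at most
$$\sum_{i\ge m}2i\,10^{-i}+N\sum_{i\ge\ell}10^{-i}\le2^{-m}+N2^{-\ell}.\qquad∎$$

## 3 Survival: lower bounds

In this section $\lambda$ and $\alpha$ are fixed, and constants may depend on them. We use the construction of Section 2.1.

### 3.1 Chains of reservoirs

Let $F$ be a finite tree with root $v$, and let $F_x$ be the subtree of a child $x$ of $v$. We call $F$ an *$(L,\kappa,p)$-reservoir* if at least $\kappa$ children $x$ satisfy
$$\mathbb P\big((x,0)\rightsquigarrow(x,t)\text{ inside }F_x\big)\ge p\qquad\text{for all integers }0\le t\le3L.$$

A *chain of length $\ell$ and gap $g$* consists of such reservoirs $F_1,\dots,F_\ell$, with distinct roots $v_1,\dots,v_\ell$, and of self-avoiding graph paths $P_j$ of length at most $g$ from $v_j$ to $v_{j+1}$. We set $P_0=P_\ell=\varnothing$, and require $F_i\cup P_i$ and $F_j\cup P_j$ to be vertex-disjoint when $|i-j|\ge2$.

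**Lemma 3.1.** *There are $c_1,C_1>0$ with the following property. Suppose a graph contains such a chain, and that for some integer $M\ge L\ge4$,*
$$4M\big(3Le^{-c_1p\kappa}+e^{-c_1L}\big)+2\exp\big(-Me^{-C_1g^2}\big)\le30^{-36}.\tag{3.1}$$

*(a) There is $c(M)>0$ such that, for every integer $0\le t\le2^{\ell-2}$, we have $(v_1,0)\rightsquigarrow(v_1,t)$ inside the chain with probability at least $c(M)$.*

*(b) If the graph is finite and all vertices are initially infected, then $\tau\ge\lfloor2^{\ell/2}\rfloor$ with probability at least $1-2^{1-\ell/2}$.*

*Proof.* The times $s,s'$ below are integers. A vertex is *ready at $s$* if it has a waning mark in $(s-2,s-1)$ and no recovery mark in $(s-2,s+1]$. This is an increasing event of constant positive probability.

*Holding the infection.* Consider a reservoir with root $v$, and let $s'\ge s+2$. A child $x$ *bridges* $(s,s')$ if:

- $x$ is ready at $s$ and at $s'$;
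- there are arrows from $v$ to $x$ in $(s,s+1)$ and from $x$ to $v$ in $(s'-1,s')$;
- $(x,s+1)\rightsquigarrow(x,s'-1)$ inside $F_x$.

If $v$ is also ready at $s$ and $s'$, this gives $(v,s)\rightsquigarrow(v,s')$. Bridging events for different children are independent. If $s'-s\le3L$, Harris' inequality shows that $\kappa$ of them have probability at least $c_1p$ each.

Put $I_n=[2nM,(2n+1)M]$ and $J_n=[2nM,(2n+3)M]$. The reservoir *holds on $J_n$* if every pair in $J_n$ with $2\le s'-s\le3L$ is bridged, and $v$ is ready at least once among any $L$ consecutive integers of $J_n$. For suitable $c_1$, this fails with probability at most the first term of (3.1).

If the reservoir holds, then $(v,s)\rightsquigarrow(v,s')$ for all ready times $s,s'\in J_n$ with $s'\ge s+2$. Indeed, when $s'-s>3L$, we pass through a ready time in $(s+L,s+2L]$ and use induction.

*Moving the infection.* The path $P_j$ has a *link at $s$* if all its vertices are ready at $s$ and $s+1$, and arrows in $(s,s+1)$ traverse it in order in both directions. In that case
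$$(v_j,s)\rightsquigarrow(v_{j+1},s+1)\quad\text{and}\quad(v_{j+1},s)\rightsquigarrow(v_j,s+1).$$
A link has probability at least $(c/g)^{2g}$, and links at times spaced by $4$ are independent. So, for suitable $C_1$, the probability that there is no link with $s,s+1\in I_{n+1}$ is at most $\exp(-Me^{-C_1g^2})$.

*Comparison with percolation.* Call $(j,n)$ good if $F_j$ holds on $J_n$ and each nonempty path among $P_{j-1},P_j$ has such a link in $I_{n+1}$. This event is increasing. Sites with the same values of $j \bmod 3$ and $n\bmod 2$ are mutually independent. By (3.1), Lemma 2.3 applies.

Induction on $n\ge1$ gives the following. If $(j,n)$ is wet, then $(v_i,s)\rightsquigarrow(v_j,s')$ for some $i\le m$, some $s\in I_0$, and some $s'\in I_n$ at which $v_j$ is ready.

For (a) with $t\ge3M$, take $m=1$ and choose $N$ with $(2N+1)M\le t<(2N+3)M$. The site $(1,N)$ is wet with probability at least $1/4$. Require also that $v_1$ be ready at all integers of $[0,M]\cup[2NM,t]$, and apply Harris' inequality. For $t<3M$, it suffices that $v_1$ be ready at all integers of $[0,t]$.

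For (b), take $m=\ell$ and $N=\lfloor2^{\ell/2}\rfloor$, and shift time by $-M$. With the stated probability, some safe path is defined throughout $[0,N]$. Lemma 2.1 concludes the proof. ∎

### 3.2 Lines of stars and fans

A *line of $\ell$ stars* is a graph path $v_1,\dots,v_\ell$ with $K$ additional leaves attached to each vertex. It is rooted at $v_1$.

**Lemma 3.2.** *There are $K$ and $p_0>0$ such that, in a line of $\ell$ stars, $\mathbb P((v_1,0)\rightsquigarrow(v_1,t))\ge p_0$ for every $\ell$ and every integer $0\le t\le2^{\ell-2}$.*

*Proof.* A star with $K$ leaves is an $(L,K,p(L))$-reservoir, where $p(L)>0$ is the probability that a leaf is ready at all integers of $[0,3L]$. With $g=1$, condition (3.1) holds if we first take $M=L$ large and then $K$ large. Apply Lemma 3.1(a). ∎

We fix this $K$ from now on.

*Proof of Proposition 1.2.* The root of $\mathcal T$ starts a line of $\ell$ stars with probability at least $\mathbb P(D\ge K+1)^\ell$. Take $\ell=\lceil\log_2t\rceil+3$ and use Lemmas 3.2 and 2.1 at time $\lfloor t\rfloor+1$. ∎

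An *$\ell$-fan* is a tree whose root has $L=2^{\ell-4}$ children, each of which starts a line of $\ell$ stars. By Lemma 3.2, it is an $(L,L,p_0)$-reservoir. Put
$$g_\ell=\lfloor L^{1/5}\rfloor,\qquad M=\lceil e^{\sqrt L}\rceil .$$
With these values, the left side of (3.1) tends to $0$ as $\ell\to\infty$. Hence, for all large $\ell$, Lemma 3.1 applies to chains of $\ell$-fans with gap $g_\ell$, whatever their length.

### 3.3 Finding chains of fans

Let $\nu$ be an offspring law with mean in $(1,\infty]$ and no stretched exponential moment. Choose $K'$ such that
$$\mu:=\sum_{j\le K'}j\nu(j)>1,\qquad\theta:=\nu([K+1,K'])>0.$$
Put $d_\ell=\lceil(4/\theta)^\ell\rceil$. For infinitely many $\ell$,
$$\nu((d_\ell,\infty))\ge\exp(-2^{\ell/6}).\tag{3.2}$$
Otherwise $\nu$ would have a stretched exponential moment, because $\sum_\ell\exp(d_{\ell+1}^b-2^{\ell/6})$ converges for small $b$.

Fix a large $\ell$ satisfying (3.2), and write $d=d_\ell$ and $g=g_\ell$. Choose $K''\ge K'$ with $\nu((d,K''])\ge\frac12\nu((d,\infty))$. In the following *search*, vertices with more than $K''$ children are treated as childless.

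Starting from a vertex $x$, examine its descendants $y$ at distance $g-1$. Call $y$ *successful* if it has at least $d+1$ children, and at least $2^{\ell-4}$ of the first $d$ start a descending line of $\ell$ stars. The $(d+1)$-st child of each successful $y$ is a *successor* of $x$. We do not examine the subtrees of successors.

A search examines a bounded number of vertices. Each of the first $d$ children of $y$ independently starts a line with probability at least $\theta^\ell$, and $d\theta^\ell\ge4^\ell$. So enough of them do with probability at least $1/2$. The mean number of successors is therefore at least
$$\tfrac14\mu^{g-1}\exp(-2^{\ell/6})>2,\tag{3.3}$$
provided $\ell$ is large. Along any sequence of consecutive successors, their parents are the roots of a chain of $\ell$-fans with gap $g$.

*Proof of Theorem 1.1(2).* Let $\nu$ be the law of $D$. Iterating the search gives a supercritical branching process, so $\mathcal T$ contains an infinite chain of fans with positive probability.

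Containing no such chain is a property of all finite trees, and it passes to descendant subtrees. An inherited property of this kind has probability $0$ or $1$ given non-extinction [13, Proposition 5.6]. Thus almost every infinite $\mathcal T$ contains an infinite chain.

Fix such a tree. Combine Lemma 3.1(a), by Harris' inequality, with links at times $0$ and $t-1$ along the path from $o$ to $v_1$. This shows that $\mathbb P((o,0)\rightsquigarrow(o,t)\mid\mathcal T)$ is bounded away from zero over integers $t\ge2$. With positive probability, infinitely many of these events occur. Now apply Lemma 2.1. ∎

*Proof of Theorem 1.3(2).* Take $\nu(j)=(j+1)\mathbb P(D=j+1)/\mathbb ED$, which satisfies the assumptions above.

We reveal the pairing using a stack of unpaired half-edges. At each step, remove the top half-edge, or choose any unpaired half-edge if the stack is empty. Pair it and run the search from the vertex found. A successor is represented by the still unpaired half-edge leading to it.

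If a pairing hits a previously discovered vertex, abandon the step, and remove the half-edge that was hit from the stack if it is there. Otherwise, put all successors on the stack. There is a constant $\Lambda$ bounding the numbers of pairings, discovered vertices and successors in one step.

Since $\mathbb ED<\infty$, for each $\delta>0$ there is $\eta>0$ such that, with high probability, any $\eta n$ vertices carry at most $\delta n$ half-edges. The empirical size-biased degree law also converges in total variation. So, while at most $\eta n$ vertices have been discovered, each step can be coupled with the search on the tree, with conditional error probability $O(\Lambda\delta)+o(1)$.

For small $\delta$, (3.3) then shows that the stack size has bounded increments with conditional mean at least $1/2$. By Azuma's inequality, after $\lfloor\eta n/\Lambda\rfloor$ steps the stack has at least $c'n$ elements with high probability.

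The exploration is depth-first, so every element of the stack is a successor of a member of one line of descent. That line has length at least $c'n/\Lambda$. Hence $G_n$ contains a chain of linearly many fans, and Lemma 3.1(b) applies. ∎

## 4 Extinction on trees: upper bounds

From now on we use the construction of Section 2.2, with $\beta=2\lambda\le1$. Fix an integer $k\ge2$. Constants $C$ in this section depend only on $k$ and $\alpha$.

### 4.1 A dominating chain

Consider a rooted tree. At a vertex with $d$ children, thin the mute marks to rate $\alpha/(d+2)$. Then truncate the tree at a finite depth.

Let $T_v$ be the subtree of a vertex $v$. Give $v$ an external parent, which is always active and sends arrows to $v$ at rate $\beta$. We define a Markov chain $X^v$ on $T_v$. Each vertex is *absent*, *quiet* or *active*, in increasing order, and is called *present* in the last two cases. The rules are:

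- an arrow to $w$ from its parent makes $w$ active, if the parent is active;
- a mute mark makes a present vertex quiet, and an unmute mark makes it active;
- a recovery mark makes $w$ absent, if all its children are absent.

The present vertices form a subtree containing $v$, or the empty set. We denote the empty state by $0$.

Each rule preserves the coordinatewise order, so the chain is monotone. It has finitely many states and can reach $0$ from each of them. It therefore has a unique stationary law.

**Lemma 4.1.** *If $v$ is active at time $s$, then an admissible path in $T_v$ starting at $(v,s)$ is always at a present vertex.*

*Proof.* We use induction on the jumps. The current vertex stays present because the path meets no recovery mark. A jump to a parent lands on a present vertex.

Suppose the path jumps from $w$ to a child. The vertex $w$ was active when the path first reached it. If it were now quiet, it would have received a mute mark since then, with no later unmute mark. This contradicts admissibility. So $w$ is active, and the child becomes active. ∎

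Let $B_v$ be the hitting time of $0$ when initially $v$ is active and all other vertices are absent. The chain alternates between independent exponential sojourns of rate $\beta$ at $0$ and busy periods distributed as $B_v$.

Let $W_v$ be the hitting time of $0$ from stationarity. With the tree fixed, put
$$Z_v=\mathbb EB_v^k,\qquad h_v(R)=\mathbb P(W_v\le R).$$

**Lemma 4.2.** *Let $R>0$, $h=h_v(R)$ and $y=\beta Z_vR^{1-k}$. Then*
$$\mathbb E(W_v/R)^{k-1}\le hy,\qquad h^{-k}\le1+2^ky.\tag{4.1}$$
*Let $a(t)$ be the probability that the chain started from $0$ visits $0$ during $[t,t+R]$. Then $a$ is nonincreasing, $a\ge h$, and*
$$\int_0^\infty(a(t)-h)\,dt\le h\,\mathbb EW_v.\tag{4.2}$$

*Proof.* We drop the index $v$. For the stationary alternating renewal process,
$$\mathbb P(W>t)=\frac{\beta\,\mathbb E(B-t)_+}{1+\beta\,\mathbb EB}.$$
Integration gives $\mathbb EW^{k-1}=\beta Z/(k(1+\beta\,\mathbb EB))$. Since $h\ge1/(1+\beta\,\mathbb EB)$, the first bound follows.

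Next, put
$$z:=\frac1h-1=\frac{\beta\,\mathbb E(B-R)_+}{1+\beta\,\mathbb E(B\wedge R)}.$$
We have $z\le y$, because $(B-R)_+\le B^kR^{1-k}$. With $p=\mathbb P(B>R)$, Hölder's inequality bounds the numerator by $\beta Z^{1/k}p^{1-1/k}$. The denominator is at least $1+\beta Rp\ge(\beta Rp)^{1-1/k}$. Thus also $z^k\le y$, and
$$h^{-k}=(1+z)^k\le1+2^k\max(z,z^k)\le1+2^ky.$$

Monotonicity and the Markov property show that $a$ is nonincreasing and $a\ge h$. The strong Markov property at $W$ gives $h\ge\mathbb E[a(t-W);W\le t]$. Integrating over $t\in[0,S]$ and rearranging,
$$\mathbb E\int_0^{(S-W)_+}(a(t)-h)\,dt\le h\,\mathbb E(W\wedge S).$$
Letting $S\to\infty$ proves (4.2). ∎

### 4.2 The moment recursion

**Proposition 4.3.** *There is $C_0=C_0(k,\alpha)$ such that, if $v$ has children $1,\dots,d$ and $R=(d+1)^{1/k}$, then*
$$Z_v\le e^{C_0R}\prod_{i=1}^d\Big(1+\frac{2^k\beta Z_i}{R^{k-1}}\Big).\tag{4.3}$$
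*This remains true if the recovery rates of strict descendants of $v$ are replaced by arbitrary positive numbers.*

*Proof.* For a leaf, $Z_v=2^kk!$, so assume $d\ge1$. Write $h_i$, $y_i$ and $a_i$ for the quantities of Lemma 4.2 at child $i$.

Run the chains $X^i$, treating every arrow from $v$ as effective. They are independent of each other, of the marks at $v$, and of the arrows from the parent of $v$. When started from $0$, they dominate the restrictions of $X^v$ to the trees $T_i$ during a busy period. We write $\mathbb P_0$ for this initial condition, and $\mathbb P_\pi$ when the chains $X^i$ are independent and stationary.

Divide time into slots $(3(j-1)R,3jR]$. Let $E_j$ be the event that, in slot $j$:

- $v$ has a mute mark in the first third and a recovery mark in the last third;
- $v$ has no unmute mark and receives no arrow from its parent;
- every $X^i$ visits $0$ during the middle third.

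The first two requirements have probability
$$\rho\ge\frac{c(\alpha)}{d+2}\,e^{-3(\alpha+1)R}\ge e^{-CR}.$$
On $E_j$, the vertex $v$ is not active during the last two thirds of the slot. So in $X^v$ each $T_i$ becomes empty and stays empty, and the recovery mark then removes $v$. Hence
$$B_v\le3RN,\qquad N:=\min\{j\ge1:E_j\text{ occurs}\}.$$
All moments of $N$ are finite, since the state space is finite.

Put $u=\mathbb P_\pi(E_j)=\rho\prod_ih_i$. Also put $u_0=1$ and $u_j=\mathbb P_0(E_j)=\rho\prod_ia_i((3j-2)R)$ for $j\ge1$. Then $u_j\ge u$. By (4.2) and the monotonicity of $a_i$,
$$1+\sum_{j\ge1}(u_j-u)\le Q:=1+\sum_ih_i\,\mathbb E(W_i/R).$$

*Step 1: the stationary mean.* By monotonicity, the event $E_j$ is most likely when all chains start from $0$. The Markov property therefore gives
$$u=\mathbb P_\pi(E_n)\le\sum_{j\le n}\mathbb P_\pi(N=j)\,u_{n-j}.$$
Summing over $n\le S$ gives $Su\le u\,\mathbb E_\pi(S-N)_++Q$, that is, $u\,\mathbb E_\pi(N\wedge S)\le Q$. Thus
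$$\mathbb E_\pi N\le Q/u.$$

*Step 2: higher stationary moments.* Work under $\mathbb P_\pi$. Let $p=k-1$ and $S=\lceil2^pQ/u\rceil$, so that $\mathbb P_\pi(N>S)\le2^{-p}$.

Let $W_i'$ be the waiting time after $3RS$ until $X^i$ visits $0$. It has the law of $W_i$. Put $\sigma=\lceil\max_iW_i'/(3R)\rceil$, and let $N'$ be the number of slots after slot $S+\sigma$ until some $E_j$ occurs.

Condition on the history up to time $3RS$ and on all the $W_i'$. After their visits to $0$, the chains are independent and start afresh. So at time $3R(S+\sigma)$ their joint law is stochastically below the stationary one. Hence $N'$ is conditionally dominated by $N$ under $\mathbb P_\pi$.

Since $N\le S+\sigma+\mathbf 1_{\{N>S\}}N'$, Minkowski's inequality gives $\|N\|_p\le S+\|\sigma\|_p+\frac12\|N\|_p$. With (4.1), we obtain
$$\mathbb E_\pi N^{k-1}\le C\Big((Q/u)^{k-1}+\sum_ih_iy_i\Big).\tag{4.4}$$

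*Step 3: starting from the empty state.* Extend the stationary chains to negative times. As in the proof of Kac's formula, stationarity gives
$$\mathbb P_\pi(N=n)=\mathbb P_\pi(E_0\cap\{N\ge n\}).$$
By the Markov property and monotonicity, the right side is at least $u\,\mathbb P_0(N\ge n)$. Therefore
$$\mathbb E_0N^k\le k\sum_nn^{k-1}\mathbb P_0(N\ge n)\le\frac ku\,\mathbb E_\pi N^{k-1}.\tag{4.5}$$

*Step 4: conclusion.* Jensen's inequality and (4.1) give
$$Q^{k-1}\le(d+1)^{k-2}\Big(1+\sum_ih_i^ky_i\Big).$$
Let $\Pi=\prod_i(1+2^ky_i)$. By the second bound in (4.1), each of $u^{-k}$, $u^{-k}h_i^ky_i$ and $u^{-1}h_iy_i$ is at most $\rho^{-k}\Pi$. So (4.4) and (4.5) yield
$$Z_v\le(3R)^k\,\mathbb E_0N^k\le CR^k(d+1)^{k-1}\rho^{-k}\Pi\le e^{C_0R}\Pi.$$
The values of the recovery rates below $v$ were not used. ∎

### 4.3 Lifetime and depth

Truncate $\mathcal T$ at depth $r$, and write $Z^{(r)}$ for $Z_o$. Let $q^{(r)}$ be the probability, given the tree, that some vertex of depth $r$ becomes present during a busy period of $X^o$.

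**Proposition 4.4.** *Suppose $\mathbb E\exp(D^b)<\infty$ and $k>1/b$. Put*
$$A=\mathbb E\big[(D+1)\exp\big((C_0+1)(D+1)^{1/k}\big)\big]<\infty.$$
*If $2^kA\beta\le1$, then for all $r$,*
$$\mathbb EZ^{(r)}\le A,\qquad\mathbb Eq^{(r)}\le(2^kA\beta)^r.$$

*Proof.* We have $Z^{(0)}\le e^{C_0}\le A$. Suppose $\mathbb EZ^{(r)}\le A$. Given that the root has $d$ children, (4.3) and independence bound the mean of $Z^{(r+1)}$ by
$$e^{C_0R}(1+R^{1-k})^d\le e^{(C_0+1)R}.$$
Averaging over $d$ proves the first bound by induction.

For the second, fix a descending path $o=w_0,\dots,w_r$. Let $q(w_r)$ be the probability that $w_r$ becomes present during the busy period. Change the recovery rate at the leaf $w_r$ to $\delta$. This does not affect $q(w_r)$, and now
$$Z_{w_r}=k!\,\delta^{-k},\qquad Z_o\ge q(w_r)\,k!\,\delta^{-k}.$$

Let $\Phi_j$ be the right side of (4.3) at $w_j$, with the factor for $w_{j+1}$ omitted. It does not depend on $\delta$, and $Z_{w_j}\le\Phi_j(1+2^k\beta Z_{w_{j+1}})$. Iterate this inequality, multiply by $\delta^k/k!$, and let $\delta\to0$. We get
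$$q(w_r)\le(2^k\beta)^r\prod_{j<r}\Phi_j .$$
Now sum over all descending paths. By the branching property and the first bound, each generation contributes a factor at most $A$ to the expectation. ∎

*Proof of Theorem 1.1(1).* We may increase $k$, so take an integer $k>\max(1,1/b)$. Let $\lambda\le2^{-k-1}/A$.

If $\tau>t$, Lemma 2.2 provides an admissible path on $[0,t]$ from $o$, and this path has finite depth. By Lemma 4.1 and Proposition 4.4, such a path exists within depth $r$ with probability at most $At^{-k}$. These events increase with $r$, so $\mathbb P(\tau>t)\le At^{-k}$. ∎

## 5 Extinction on the configuration model

We prove Theorem 1.3(1). Following the scheme of [12, Section 5.3], we bound the time that the infection can spend around one vertex, and then exclude escapes during that time. Here the vertex is chosen to break a short cycle.

Fix $\varepsilon\in(0,1/3)$, and put $t=n^\varepsilon$ and $T=n^{3\varepsilon}$. It suffices to show that, for small $\lambda$, with high probability there is no admissible path on $[0,T]$.

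### 5.1 Local structure

With high probability, the degrees $D_1,\dots,D_n$ satisfy
$$\sum_iD_i\ge cn,\qquad\sum_i(D_i+1)e^{D_i^{b/2}}\le Cn,\qquad\max_iD_i\le(3\log n)^{1/b}.$$
We condition on such a sequence. Define $D^*$ by $\mathbb P(D^*\ge j)=\min(1,C'e^{-j^{b/2}})$, with $C'$ large. Then $D^*$ satisfies (SE), and it dominates the degree of a uniform vertex. While at most $\sqrt n$ half-edges have been paired, it also conditionally dominates the degree of the vertex found by the next pairing.

Up to that time, a breadth-first exploration from a uniform vertex can therefore be embedded in a Galton–Watson tree $\mathcal T^*$ with offspring variable $D^*$. In this embedding, the degree of each discovered vertex is at most its number of children in $\mathcal T^*$. So its mute marks can be thinned to the rate used in Section 4.

The same holds if the exploration ignores a prescribed vertex. For an exploration from a fixed vertex, the branches embed in independent copies of $\mathcal T^*$.

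Let $r=\lfloor\eta\log n\rfloor$, and let $\mathcal B(x,j)$ be the subgraph induced by the ball of radius $j$ around $x$. Let $\Omega$ be the event that every $\mathcal B(x,2r+1)$ carries at most $n^{1/10}$ half-edges and contains at most one cycle.

For small $\eta$, depending only on $D^*$, we have $\mathbb P(\Omega)\to1$. Indeed, the size of generation $j$ of $\mathcal T^*$ has hundredth moment at most $(\mathbb E[(D^*)^{100}])^j$. So the size bound fails at a uniform vertex with probability $O(n^{-9})$. While that bound holds, two pairings close cycles with probability $O((n^{1/10}n^{-9/10})^2)=o(1/n)$. A union bound proves the claim.

Choose an integer $k>\max(10/\varepsilon,\,1+4/b)$. Let $A$ be the constant of Proposition 4.4 for $D^*$. Take $\lambda$ so small that $(2^kA\beta)^r\le n^{-10}$ for large $n$.

For $x\ne v$, let $U(x,v)$ be the subgraph induced by the ball of radius $r$ around $x$ in $G_n\setminus\{v\}$. The pair $(x,v)$ is *tree-like* if $U(x,v)$ is a tree. A vertex $v$ is a *separator* if $\mathcal B(v,r+1)\setminus\{v\}$ is a forest.

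### 5.2 Excursions are short

For a tree-like pair $(x,v)$, call an admissible path from $x$ in $G_n\setminus\{v\}$ *long* if it lasts for time $t$ or reaches depth $r$ in $U(x,v)$.

Fix $v$ and a starting time, and choose $x$ uniformly. By Lemma 4.1 and Proposition 4.4, the probability that $\Omega$ holds, the pair is tree-like, and there is a long path is at most
$$At^{-k}+n^{-10}=O(n^{-10}).$$
Paths avoiding $v$ are independent of the arrows from $v$. We sum over all pairs, and over time $0$ and the arrow times from $v$ to $x$ in $[0,T]$. The total is $O(n^2(1+T)n^{-10})=o(1)$. Hence, with high probability:

**(S)** For no tree-like pair $(x,v)$ does a long path start from $x$ at time $0$, or at the time of an arrow from $v$ to $x$ in $[0,T]$.

### 5.3 Extinction around a separator

Put $R=\sqrt{\log n}$. Consider the window $[0,2t]$, and call its final part of length $3R$ the slot.

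For a tree-like pair, let $H(x,v)$ be the following event: no admissible path in $U(x,v)$ starts from $x$ at an arrow from $v$ during $[0,2t-2R]$ and lasts until $2t-R$. Write $h(x,v)=\mathbb P(H(x,v)\mid G_n)$.

Suppose $U(x,v)$ is embedded in $\mathcal T^*$, and start the dominating chain from $0$. By Lemma 4.1, $H(x,v)$ occurs if this chain visits $0$ during the middle third of the slot. Lemma 4.2 then gives
$$h(x,v)^{-k}\le1+2^k\beta Z^{(r)}R^{1-k}.$$
The right side has mean at most $1+R^{1-k}$. By Markov's inequality, with high probability $h(x,v)\ge n^{-3/k}$ for all tree-like pairs.

Now let $v$ be a separator. On $\Omega$, all but at most two neighbours of $v$ are the only neighbour of $v$ in their component of $\mathcal B(v,r+1)\setminus\{v\}$. For these neighbours $x$, the trees $U(x,v)$ are distinct branches of the exploration from $v$. The product of the corresponding $h(x,v)^{-k}$ is thus bounded by a variable of mean at most
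$$(1+R^{1-k})^{D_v}\le e,$$
by the choice of $k$. With high probability, this product is at most $n^2$ for every separator. Including the two remaining neighbours, we obtain
$$\prod_{x\sim v}h(x,v)\ge n^{-8/k}\qquad\text{for every separator }v.\tag{5.1}$$

Call the window a *barrier for $v$* if:

- $H(x,v)$ occurs for every $x\sim v$;
- in the slot, $v$ has a mute mark in the first third, a recovery mark in the last third, and no unmute mark.

The second requirement is independent of the first, and has probability $n^{-o(1)}$ uniformly in $v$. The events $H(x,v)$ are all decreasing in arrows and unmute marks, and increasing in recovery and mute marks. By Harris' inequality and (5.1), a barrier has probability at least $n^{-\varepsilon}$ for large $n$.

Given $G_n$, the translated events for the windows $[2jt,2(j+1)t]\subseteq[2t,T]$ are independent. There are at least $n^{2\varepsilon}/3$ such windows. Hence, with high probability, every separator has a barrier among them.

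Assume (S). We claim that an admissible path which visits a separator $v$ before a barrier window for $v$ cannot outlast that window. Its excursions from $v$ stay in the trees $U(x,v)$ and last less than $t$. So an excursion in progress during the slot began inside the window. No excursion begins after the first third of the slot, because $v$ is muted. By the events $H(x,v)$, the path must be at $v$ at the end of the middle third. It cannot leave, and it meets the recovery mark. This proves the claim.

Finally, suppose there is an admissible path on $[0,T]$, starting from some vertex $x$. If $\mathcal B(x,2r+1)$ has a cycle, choose $v$ on that cycle. Otherwise put $v=x$.

If $v\ne x$, then $(x,v)$ is tree-like, and (S) forces the path to visit $v$ by time $t$, with $v$ at distance at most $r$ from $x$. In all cases $\mathcal B(v,r+1)\subseteq\mathcal B(x,2r+1)$, so $v$ is a separator. The claim gives a contradiction.

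By Lemma 2.2, $\tau\le n^{3\varepsilon}$ with high probability. As $\varepsilon$ was arbitrary, Theorem 1.3(1) follows. ∎

## 6 Discussion and outlook

Condition (SE) decides whether there is an interval of extinction next to $\lambda=0$, for every $\alpha\in(0,\infty)$. We have not shown that survival is monotone in $\lambda$. So our results do not say that there is a single transition when (SE) holds.

Theorem 1.1 and Proposition 1.2 show that, for unbounded $D$ satisfying (SE) and small $\lambda$, the tail of $\tau$ lies between two powers of $t$. It would be interesting to determine the exponent and its dependence on $\alpha$. Lemmas 2.1, 2.2 and 3.1 do not require the underlying graph to be locally a tree, and may be useful for the corresponding questions on spatial random graphs.
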